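\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[text={425pt,650pt},centering]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\al}{\alpha}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Uniqueness sets without convexity]
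{Uniqueness sets of additive eigenvalue problems without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for an additive eigenvalue problem, the set on which the difference of a subsolution and a supersolution is maximal carries a Mather measure. No convexity is assumed. The result covers coercive Hamilton--Jacobi equations, degenerate viscous ones and, with suitably normalized measures, every degenerate elliptic equation that obeys the comparison principle. Two examples show that, without convexity, flow-invariant measures do not suffice and there may be no smallest uniqueness set. An application to large time behavior is given.
\end{abstract}

\maketitle

\section{Introduction}
We work on the flat torus $\T^n=\R^n/\Z^n$, with a Hamiltonian $H$ that is subject only to the following condition.
\begin{itemize}
\item[(H1)] $H\in C^1(\T^n\times\R^n)$, and $H(x,p)\to+\infty$ as $|p|\to\infty$, uniformly in $x$.
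\end{itemize}
By \cite{LPV}, the additive eigenvalue (ergodic) problem
\[
{\rm (E)}\qquad H(x,Dw)=c\qquad\text{in }\T^n
\]
is solvable for exactly one constant $c$, and we subtract this constant from $H$ so that $c=0$. Solutions are understood in the viscosity sense. Subsolutions are real valued and upper semicontinuous, and supersolutions are real valued and lower semicontinuous. Under (H1), subsolutions of (E) are Lipschitz.

Solutions of (E) need not be unique up to constants. One therefore looks for a \emph{uniqueness set}, that is, a set such that two solutions which agree on it agree everywhere. For convex and quasiconvex Hamiltonians, such sets come from weak KAM theory \cite{FaB,FS}. Mitake and Tran \cite{MT} showed by the nonlinear adjoint method that, for convex $H$, two solutions are ordered as soon as their integrals against all Mather measures are ordered. They also proved this for degenerate viscous equations. Their theorem has been extended to contact Hamiltonians \cite{JMT} and to weighted integrals \cite{Ch,CZ}. All of these results use convexity. For nonconvex $H$, Mather measures were constructed by Cagnetti, Gomes and Tran \cite{CGT} (see \cite{V} for a different, symplectic notion), but to our knowledge they have not been shown to determine the solutions of (E).

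Here we remove the convexity assumption, first for (E) and then for fully nonlinear equations of second order. The proofs rest on the maximum principle and the Hahn--Banach theorem.

\subsection{Settings and main results}
For a function $G=G(x,r,p)$ on $\T^n\times\R\times\R^n$, put
\[
\{G,H\}=D_pG\cdot D_xH-D_pH\cdot\left(D_xG+G_r\,p\right).
\]
This is the derivative of $G$ along the characteristic system $\dot x=-D_pH$, $\dot r=-p\cdot D_pH$, $\dot p=D_xH$. Let $\cG$ be the cone of all $G\in C^2(\T^n\times\R\times\R^n)$ that are convex in $p$.

\begin{defn}[Mather measures]\label{def:M}
A Mather measure is a compactly supported probability measure $\nu$ on $\T^n\times\R\times\R^n$ such that $H(x,p)=0$ on $\supp\nu$ and
\begin{equation}\label{diss}
\int\{G,H\}\,d\nu\le0\qquad\text{for all }G\in\cG.
\end{equation}
We write $\widetilde\cM$ for the set of Mather measures, and $\cM$ for the closure of the union of the projections of their supports to $\T^n$.
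\end{defn}

The choices $G=\pm\phi(x)$ and $G=\pm r$ give
\begin{equation}\label{hol}
\int D_pH\cdot D\phi\,d\nu=0\quad\text{for all }\phi\in C^2(\T^n),\qquad \int p\cdot D_pH\,d\nu=0.
\end{equation}
Together with $H=0$, these are the conditions that define Mather measures in \cite{CGT}. Inequality \eqref{diss} is a form of the dissipation identity found there, with the extra variable $r$. If $H$ is convex and superlinear, with Lagrangian $L$, then the image of $\nu$ under $(x,r,p)\mapsto(x,D_pH(x,p))$ is holonomic and has action $\int L=0=-c$. It is therefore a Mather measure in the usual sense.

Let $\ol D^+u(x)$ be the set of limits of $p_j\in D^+u(x_j)$ with $x_j\to x$ and $u(x_j)\to u(x)$, and define $\ol D^-v(x)$ likewise. For a subsolution $u$ and a supersolution $v$, set
\[
K=K(u,v)=\Big\{x\in\T^n\,:\,(u-v)(x)=\max_{\T^n}(u-v)\Big\}.
\]

\begin{thm}\label{thm:main}
Assume {\rm (H1)}. Let $u$ be a subsolution and $v$ a supersolution of {\rm (E)}. Then there is a Mather measure supported in
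\[
Z=\left\{(x,u(x),p)\,:\,x\in K,\ p\in\ol D^+u(x)\cap\ol D^-v(x)\right\}.
\]
In particular,
\[
\max_{\T^n}(u-v)=\max_{\nu\in\widetilde\cM}\int(u-v)(x)\,d\nu(x,r,p).
\]
\end{thm}

Since $u-v$ equals its maximum on the whole support of this measure, we obtain the following at once.

\begin{cor}\label{cor:main}
In the setting of Theorem {\rm\ref{thm:main}}, each of the following conditions implies that $u\le v$ in $\T^n$.
\begin{itemize}
\item[(i)] For some positive $\sigma\in C(\T^n)$, we have $\int(u-v)\sigma\,d\nu\le0$ for all $\nu\in\widetilde\cM$.
\item[(ii)] The projected support of each $\nu\in\widetilde\cM$ contains a point at which $u\le v$.
\end{itemize}
In particular, $\cM$ is a uniqueness set for {\rm (E)}.
\end{cor}

For convex $H$, two solutions $u,v$ and $\sigma\equiv1$, part (i) gives \cite[Theorem 1.1]{MT}.

Section \ref{sec:general} treats equations $F(x,Dw,D^2w)=0$. Theorem \ref{thm:general} shows that $K$ carries a generalized Mather measure whenever $F$ is continuous, degenerate elliptic and obeys the comparison principle. It needs no convexity, coercivity, differentiability or growth condition on $F$, and no continuity of $u$ or $v$. As special cases, the second order theorems \cite[Theorem 4.1]{MT} and \cite[Theorem B]{CZ} hold for nonconvex $H$ (Corollary \ref{cor:viscous}), and also for fully nonlinear convex operators, with the usual action-minimizing measures (Corollary \ref{cor:convex}).

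One might hope for two further improvements of Theorem \ref{thm:main}. The first is to use only measures invariant under the Hamiltonian flow, as in Mather's theory. The second is to find the smallest uniqueness set, an aim expressed in \cite{JMT}. For the latter, one has to identify points $x\sim y$ for which $w(x)-w(y)$ is the same for all solutions $w$. After this identification, $\cM$ is the smallest closed uniqueness set in the convex case (Remark \ref{rem:smallest}). Neither improvement is possible in general.

\begin{thm}\label{thm:examples}
Let $n=1$. The following hold for real analytic Hamiltonians $H_1,H_2$ that satisfy {\rm (H1)} and have ergodic constant $0$.
\begin{itemize}
\item[(i)] For a suitable $H_1$, problem {\rm (E)} has infinitely many solutions modulo constants, but no probability measure on $\{H_1=0\}$ that satisfies \eqref{hol} is invariant under the Hamiltonian flow.
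\item[(ii)] For a suitable $H_2$, there are four pairwise inequivalent points, any three of which form a uniqueness set. Hence there is no smallest uniqueness set, even modulo $\sim$.
\end{itemize}
\end{thm}

\subsection{Application}
Given $u_0\in\Lip(\T^n)$, let $u$ solve the Cauchy problem
\[
{\rm (C)}\qquad
\begin{cases}
u_t+H(x,Du)=0\quad&\text{in }\T^n\times(0,\infty),\\
u(x,0)=u_0(x)\quad&\text{on }\T^n.
\end{cases}
\]
Under (H1) alone, $u(\cdot,t)$ need not converge as $t\to\infty$; see \cite{BS}. Because Theorem \ref{thm:main} compares subsolutions with supersolutions, it reduces the question of convergence to the set $\cM$.

\begin{thm}[Large time behavior]\label{thm:large}
Assume {\rm (H1)}. Then $u(\cdot,t)$ converges uniformly to a solution of {\rm (E)} as $t\to\infty$ if and only if $\lim_{t\to\infty}u(x,t)$ exists for every $x\in\cM$. This is the case for all $u_0$ if $H\ge0$ on $\cM\times\R^n$.
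\end{thm}

The last assertion extends the argument of Namah and Roquejoffre \cite{NR}. Unlike the results of \cite{NR,BS}, it imposes no convexity-type condition on $H$ away from $\cM$.

\section{Mather measures on the maximum set}\label{sec:first}

We double the variables, and penalize with the Legendre transform of the test function $G$. The bracket $\{G,H\}$ then appears as the first order term in the viscosity inequalities. A related link between brackets and Lax--Oleinik operators is known for commuting convex Hamiltonians \cite{DZ}.

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Let $m=\max(u-v)$. The set $K$ is compact, and $v=u-m$ is continuous on it. Since $u$ is Lipschitz, a diagonal argument shows that $Z$ is compact. The viscosity inequalities give $H=0$ on $Z$. By Lemma \ref{lem:HB} below, it suffices to show that $Z\ne\emptyset$ and
\begin{equation}\label{goal}
\min_Z\,\{G,H\}\le0\qquad\text{for every }G\in\cG.
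\end{equation}
We may replace $G$ by $G+\eta|p|^2$ and let $\eta\to0$ afterwards. So assume that $D^2_pG\ge2\eta I_n$, and set
\[
G^*(x,r,\xi)=\max_{q\in\R^n}\left(q\cdot\xi-G(x,r,q)\right).
\]
The function $G^*$ is $C^1$. It is bounded below and superlinear in $\xi$, uniformly for bounded $r$. The maximizer $q$ is characterized by $\xi=D_pG(x,r,q)$, and
\[
D_\xi G^*=q,\qquad D_xG^*=-D_xG(x,r,q),\qquad G^*_r=-G_r(x,r,q).
\]

View $u,v$ as periodic functions on $\R^n$. For $\ep>0$, the function
\[
\Phi(x,y)=u(x)-v(y)-\ep\,G^*\Big(x,u(x),\frac{x-y}{\ep}\Big)
\]
attains its maximum at some $(x_\ep,y_\ep)$ with $x_\ep\in[0,1]^n$. Put $\xi_\ep=(x_\ep-y_\ep)/\ep$. From $\Phi(x_\ep,y_\ep)\ge\Phi(y_\ep,y_\ep)$ we get
\[
G^*(x_\ep,u(x_\ep),\xi_\ep)\le\Lip(u)|\xi_\ep|+C.
\]
Thus $\xi_\ep$ is bounded, and so is $q_\ep=D_\xi G^*(x_\ep,u(x_\ep),\xi_\ep)$. Along a sequence $\ep\to0$, we have $x_\ep,y_\ep\to\bar x$ and $q_\ep\to\bar p$. Comparing with $\Phi(x,x)$ for $x\in K$ gives $u(x_\ep)-v(y_\ep)\ge m-C\ep$. Hence
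\[
\limsup v(y_\ep)\le u(\bar x)-m\le v(\bar x)\le\liminf v(y_\ep),
\]
that is, $\bar x\in K$ and $v(y_\ep)\to v(\bar x)$.

Maximality in $y$ shows that $q_\ep\in D^-v(y_\ep)$. To use maximality in $x$, let $\Theta(x,r)=r-\ep G^*(x,r,(x-y_\ep)/\ep)$. At $(x_\ep,u(x_\ep))$ we have
\[
D_x\Theta=\ep D_xG-q_\ep,\qquad \Theta_r=1+\ep G_r,
\]
with the derivatives of $G$ taken at $(x_\ep,u(x_\ep),q_\ep)$. In particular $\Theta_r>0$ for small $\ep$. Since $x\mapsto\Theta(x,u(x))$ is maximal at $x_\ep$ and $u$ is Lipschitz, a first order expansion of $\Theta$ yields
\[
p_\ep:=\frac{q_\ep-\ep D_xG}{1+\ep G_r}\in D^+u(x_\ep).
\]
As $p_\ep\to\bar p$, the point $(\bar x,u(\bar x),\bar p)$ belongs to $Z$. Moreover,
\[
\frac{x_\ep-y_\ep}{\ep}=D_pG,\qquad \frac{p_\ep-q_\ep}{\ep}=-\frac{D_xG+G_r\,q_\ep}{1+\ep G_r}.
\]
The viscosity inequalities and the mean value theorem now give
\[
0\ge\frac{H(x_\ep,p_\ep)-H(y_\ep,q_\ep)}{\ep}\longrightarrow\{G,H\}(\bar x,u(\bar x),\bar p),
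\]
which proves \eqref{goal}.
\end{proof}

It remains to record the separation argument. Duality was used to construct Mather measures for convex operators in \cite{Go,IMT}.

\begin{lem}\label{lem:HB}
Let $Z$ be a nonempty compact metric space, and let $\cC\subset C(Z)$ be a convex cone such that $\min_Zf\le0$ for all $f\in\cC$. Then there is a probability measure $\nu$ on $Z$ with $\int f\,d\nu\le0$ for all $f\in\cC$.
\end{lem}

\begin{proof}
The cone $\cC$ is disjoint from the open convex cone of strictly positive functions. By the Hahn--Banach theorem, some nonzero continuous linear functional is nonpositive on the first cone and nonnegative on the second. It is a positive measure, which we normalize.
\end{proof}

\begin{rem}
Let $\nu\in\widetilde\cM$ be supported in $\{|p|<R\}$, and put $Q=\T^n\times\ol B(0,R+2)$. Suppose that $G\in C^2(\T^n\times\R^n)$ and $D_p^2G\ge0$ on $Q$. Take a cutoff $\chi(p)$ supported in $B(0,R+2)$ and equal to $1$ on $B(0,R+1)$. For large $C$, the function $\chi G+C(|p|^2-R^2)_+^3$ lies in $\cG$ and equals $G$ near $\supp\nu$. Hence $\int\{G,H\}\,d\nu\le0$. The M.~Riesz extension theorem then provides a nonnegative definite matrix of measures $(m_{ij})$ on $Q$ with
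\[
\int\{G,H\}\,d\nu+\int G_{p_ip_j}\,dm_{ij}=0\qquad\text{for all }G\in C^2(\T^n\times\R^n).
\]
This is the dissipation identity of \cite{CGT}. It is proved there under the condition $\frac12H^2+D_xH\cdot p\to+\infty$, and the case of a merely coercive $H$ is left open. Theorem \ref{thm:main} with $u=v$ gives such measures under coercivity alone.
\end{rem}

\begin{rem}
Suppose that $H\in C^2$ and $D^2_pH>0$. For $\phi\in C_c^2(\T^n\times\R^n)$ and small $\ep$, we have $H\pm\ep\phi\in\cG$. Since $\{H,H\}=0$, inequality \eqref{diss} gives $\int\{\phi,H\}\,d\nu=0$. So the classical flow invariance is recovered.
\end{rem}

\section{Examples and application}\label{sec:app}

In the two examples we write $s=s(x)=\sin2\pi x$. An example in which the dissipation of the adjoint construction does not vanish was given in \cite{CGT}. In the first example below, no invariant Mather measure exists at all.

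\begin{proof}[Proof of Theorem {\rm\ref{thm:examples} (i)}]
Let
\[
H=H_1=\left((p-\cos2\pi x)^2-s\right)\left((p+\cos2\pi x)^2+s\right).
\]
Put $g=\cos2\pi x$ on $(0,\frac12)$ and $g=-\cos2\pi x$ on $(\frac12,1)$. On these two arcs, $H$ is a positive multiple of $(p-g)^2-|s|$. For $x\in\{0,\frac12\}$ we have $H=(p^2-1)^2$.

For $a\in(0,\frac12)$, define $w_a$ by $w_a(0)=0$ and
\[
w_a'=\begin{cases}
g+\sqrt{|s|}&\text{on }(0,a)\cup(\frac12,1-a),\\
g-\sqrt{|s|}&\text{on }(a,\frac12)\cup(1-a,1).
\end{cases}
\]
This derivative has mean zero, so $w_a$ is periodic. At $a$ and $1-a$, it jumps down across an interval on which $H\le0$. At $0$ and $\frac12$, it jumps up from $-1$ to $1$, and $H\ge0$ there. Hence $w_a$ solves (E) with $c=0$. The value $w_a(\frac12)$ is strictly increasing in $a$, so these solutions are distinct modulo constants.

Let $\nu$ be a probability measure on $\{H=0\}$ that satisfies \eqref{hol}. Then $\int H_p(p-\phi')\,d\nu=0$ for all smooth periodic $\phi$. Since $g$ has mean zero, we can take mollifications of $g$ as $\phi'$. The derivative $H_p$ vanishes at the four points of $\{H=0\}$ above $\{0,\frac12\}$, so dominated convergence gives
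\[
\int_{\{x\ne0,1/2\}}H_p\,(p-g)\,d\nu=0.
\]
The integrand is positive on $\{H=0\}$. Thus $\nu$ is supported in $\{0,\frac12\}\times\{-1,1\}$. At these points $H_x=-8\pi p\neq0$, so none of them is an equilibrium, and $\nu$ is not invariant.
\end{proof}

The proof also shows that $\cM=\{0,\frac12\}$ for $H_1$, because a single point is not a uniqueness set. In particular, the last assertion of Theorem \ref{thm:large} applies to $H_1$.

\begin{proof}[Proof of Theorem {\rm\ref{thm:examples} (ii)}]
Let
\[
H=H_2=(p^2-s^2)(p^2+4s),\qquad \kappa(x)=\frac{\cos2\pi x}{2\pi}.
\]
For $|t|\le\frac1{2\pi}$, define a periodic Lipschitz function by
\[
w_t=\begin{cases}
-|\kappa-t|&\text{on }[0,\frac12],\\
|\kappa+t|-\frac1\pi&\text{on }[\frac12,1].
\end{cases}
\]
It satisfies $|w_t'|=|s|$ except for at most one concave corner in $(0,\frac12)$ and one convex corner in $(\frac12,1)$. For $|p|\le|s|$, we have $H\le0$ on the first arc and $H\ge0$ on the second. So $w_t$ solves (E) with $c=0$.

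We claim that every solution $w$ has the form $w_t+C$. On $(0,\frac12)$ we have $|w'|\le s$ almost everywhere, and hence $|w(0)-w(\frac12)|\le\frac1\pi$. Since $w_t(0)-w_t(\frac12)=2t$, we can choose $t$ and $C$ so that $w=w_t+C$ at $0$ and $\frac12$. Suppose that the two functions differ. Name them $u,v$ in such a way that $\max(u-v)>0$. Then $K$ avoids $\{0,\frac12\}$.

Let $\nu$ be given by Theorem \ref{thm:main}. On its support, $p$ belongs to $\ol D^+w_t(x)$ or to $\ol D^-w_t(x)$, so $|p|\le|s|$. As $H=0$ there, we get $|p|=|s|$ and $pH_p=2s^3(s+4)$. Choose a smooth periodic $\chi$ that equals the sign of $s$ near $K$. Testing \eqref{diss} with $G=\pm\chi(x)r$ gives
\[
0=\int\chi\,pH_p\,d\nu=\int2|s|^3(s+4)\,d\nu>0.
\]
This contradiction proves the claim, and shows that $\{0,\frac12\}$ is a uniqueness set.

The values of $w_t$ at $0,\frac14,\frac12,\frac34$ are
\[
t-\frac1{2\pi},\qquad-|t|,\qquad-t-\frac1{2\pi},\qquad|t|-\frac1\pi.
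\]
No difference of two of them is constant in $t$, so the four points are pairwise inequivalent. Every solution satisfies $w(0)+w(\frac12)=w(\frac14)+w(\frac34)$. Thus any three of the four values determine the fourth, and hence determine $w$. The four triples have no equivalence class in common, so no uniqueness set is contained in all of them modulo $\sim$.
\end{proof}

\begin{rem}\label{rem:smallest}
Let $H$ be convex and superlinear, and let $y\in\cM$. By weak KAM theory \cite{FaB,FS}, there are a largest solution $w^+$ and a smallest solution $w^-$ vanishing at $y$, and minima of solutions are solutions. We have $w^-(x)<w^+(x)$ unless $x\sim y$. So if a closed set misses the class of $y$, then $w^-$ and $\min\{w^-,w^+-\ep\}$ agree on it for small $\ep>0$, although they differ at $y$. Hence every closed uniqueness set meets the class of every point of $\cM$.
\end{rem}

\begin{proof}[Proof of Theorem {\rm\ref{thm:large}}]
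By (H1) and $c=0$, the function $u$ is bounded and Lipschitz on $\T^n\times[0,\infty)$. By the stability of viscosity solutions,
\[
\ol u(x)=\limsup_{t\to\infty}u(x,t)\quad\text{and}\quad\ul u(x)=\liminf_{t\to\infty}u(x,t)
\]
are a subsolution and a supersolution of (E). If they agree on $\cM$, then they agree everywhere by Corollary \ref{cor:main}. The convergence is then uniform by equicontinuity. The converse is clear.

Now let $H(x,\cdot)\ge0$. Since $Du$ is bounded, there is a modulus $\omega$ such that $u_t(y,t)\le\omega(|y-x|)$ for almost every $(y,t)$. Integrating in $t$ and letting $y\to x$, we see that $u(x,\cdot)$ is nonincreasing. It therefore has a limit.
\end{proof}

\section{Generalization: fully nonlinear degenerate elliptic cases}\label{sec:general}

Let $\bS^n$ be the space of real symmetric $n\times n$ matrices, and let $\bS^n_+$ be the cone of nonnegative ones. After absorbing the ergodic constant into the operator, we consider
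\[
{\rm (FE)}\qquad F[w]:=F(x,Dw,D^2w)=0\qquad\text{in }\T^n.
\]
In this section, subsolutions and supersolutions are bounded, and we assume the following.
\begin{itemize}
\item[(F1)] $F\in C(\T^n\times\R^n\times\bS^n)$, and $F(x,p,X)\le F(x,p,Y)$ whenever $X\ge Y$.
\item[(CP)] Let $\lam>0$ and let $U\subset\T^n$ be open. Let $u$ and $v$ be bounded functions on $\T^n$, upper and lower semicontinuous respectively. If they are a subsolution and a supersolution of $\lam w+F[w]=0$ in $U$, and $u\le v$ on $\partial U$, then $u\le v$ in $U$.
\end{itemize}
Condition (CP) is the comparison hypothesis of \cite{IMT}. It holds for continuous coercive first order Hamiltonians, and under the standard structure condition of \cite[Section 3]{CIL}. It implies that, for $\eta>0$,
\begin{equation}\label{strict}
F[u]\le-\eta\ \text{ and }\ F[v]\ge0\ \text{ in }U\quad\Longrightarrow\quad\sup_U(u-v)\le\max_{\partial U}(u-v),
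\end{equation}
where $\max_\emptyset=-\infty$. Indeed, for any real $k\ge\max_{\partial U}(u-v)$, we can apply (CP) to $u-k+\|v\|_\infty$ and $v+\|v\|_\infty$ with $\lam$ small.

As there is no Lagrangian, we use the tangent planes of $F$. A \emph{tangent} of $F$ at $(x,p,X)$ is a pair $(b,a)\in\R^n\times\bS^n$ such that
\[
F(x,p+q,X+Y)\ge F(x,p,X)+b\cdot q-\tr(aY)+o(|q|+|Y|).
\]
By (F1), $a\ge0$. With the $n\times(n+1)$ matrix $J_p=(I_n,\ p)$, we attach to a tangent the quantities
\begin{gather*}
\ell=b\cdot p-\tr(aX)-F(x,p,X),\\
\beta=(b,\ell)\in\R^{n+1},\qquad \al=J_p^{T}aJ_p\in\bS^{n+1}_+,\qquad N=1+|\beta|+\tr\al.
\end{gather*}
Here $\ell$ plays the role of the Lagrangian, while $\beta$ and $\al$ are the drift and the diffusion lifted to $\T^n\times\R$. Let $\Gamma$ be the compact set of all limits
\[
(x,\tau,\beta,\al)=\lim_{j\to\infty}\Big(x_j,\frac1{N_j},\frac{\beta_j}{N_j},\frac{\al_j}{N_j}\Big)
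\]
formed from tangents at points with $F(x_j,p_j,X_j)\to0$. On $\Gamma$ we have $\tau+|\beta|+\tr\al=1$. For $\phi\in C^2(\T^n\times\R)$, write
\[
\cL\phi=\beta\cdot D\phi(x,r)-\tr\left(\al D^2\phi(x,r)\right),
\]
where the derivatives are taken in $(x,r)$.

\begin{defn}\label{def:gen}
A generalized Mather measure is a compactly supported probability measure $\mu$ on $\R\times\Gamma$, with coordinates $(r,x,\tau,\beta,\al)$, such that $\int\cL\phi\,d\mu=0$ for all $\phi\in C^2(\T^n\times\R)$.
\end{defn}

Test functions $\phi(x)$ express that $\mu$ is holonomic, and $\phi=r$ expresses that its action is zero. We denote by $u_*$ the lower semicontinuous envelope of $u$.

\begin{thm}\label{thm:general}
Assume {\rm (F1)} and {\rm (CP)}. Let $u$ be a subsolution and $v$ a supersolution of {\rm (FE)}. Then there is a generalized Mather measure supported in
\[
Z=\{(r,x,\tau,\beta,\al)\in\R\times\Gamma\,:\,x\in K(u,v),\ u_*(x)\le r\le u(x)\}.
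\]
Consequently, $\max_{\T^n}(u-v)$ is the maximum of $\int(u-v)\,d\mu$ over all generalized Mather measures, and both criteria of Corollary {\rm\ref{cor:main}} hold with these measures.
\end{thm}

The normalization by $N$ is what allows us to dispense with growth conditions. In this generality we do not exclude that $\mu$ is concentrated on $\{\tau=0\}$, which corresponds to infinite coefficients. The two corollaries and the final remark below produce measures with finite coefficients.

The proof deforms $u$ in an attempt to make it a strict subsolution near $K$, in the spirit of \cite{Is}. Its second step is a version of the mean value inequality of nonsmooth analysis \cite{CLSW}.

\begin{proof}
The set $Z$ is compact. We show that, for each $\phi\in C^2(\T^n\times\R)$, there is a point of $Z$ at which $\cL\phi\ge0$. The theorem then follows from Lemma \ref{lem:HB}, applied to the linear space of the functions $\cL\phi$. We may assume that $\phi$ has compact support. Constants $C$ depend only on $\phi$ and $n$.

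\smallskip
\emph{Step 1. Deformation of $u$.}
Let $U_j$ be the open $1/j$-neighborhood of $K$, and set $u_\del=u+\del\phi(\cdot,u)$. Choose $\del=\del_j\in(0,1/j)$ so small that $\del|\phi_r|\le\frac12$ and
\[
\sup_{U_j}(u_\del-v)>\max_{\partial U_j}(u_\del-v).
\]
The function $u_\del$ is bounded and upper semicontinuous. By \eqref{strict}, it does not satisfy $F[u_\del]\le-\del^2$ in $U_j$. So some $C^2$ function $\psi$ touches $u_\del$ from above at a point $x_j\in U_j$, with $F[\psi](x_j)>-\del^2$.

Define $\hat\psi\in C^2$ by $\hat\psi+\del\phi(\cdot,\hat\psi)=\psi$. It touches $u$ from above at $x_j$. Evaluate the derivatives of $\phi$ at $(x_j,u(x_j))$, and put
\[
z=(p,X)=(D\hat\psi,D^2\hat\psi)(x_j),\qquad k=\phi_r,\qquad P=\left(D_x\phi,\ J_pD^2\phi\,J_p^T\right).
\]
For $\theta\in[0,\del]$, let
\[
z(\theta)=(1+\theta k)z+\theta P,\qquad h(\theta)=\frac{F(x_j,z(\theta))}{1+\theta k}.
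\]
By the chain rule, $z(\del)=(D\psi,D^2\psi)(x_j)$. Hence $h(0)\le0$ and $h(\del)>-2\del^2$.

\smallskip
\emph{Step 2. Choice of a tangent.}
Let $\theta_0\in[0,\del)$ be the smallest number such that $h\ge-3\del^2$ on $[\theta_0,\del]$. Either $\theta_0=0$ or $h(\theta_0)=-3\del^2$. In both cases,
\[
h(\theta_0)+2\del\theta_0\le0<h(\del)+2\del^2.
\]
Thus every minimizer $\theta_*$ of $h(\theta)+2\del\theta$ on $[\theta_0,\del]$ satisfies $\theta_*<\del$ and $-3\del^2\le h(\theta_*)\le0$.

For $\ep>0$, let $(z',\theta)$ minimize
\[
\frac{F(x_j,z')}{1+\theta k}+\frac{|z'-z(\theta)|^2}{2\ep}+2\del\theta
\quad\text{over}\quad\theta\in[\theta_0,\del],\ \ |z'-z(\theta)|\le1.
\]
As $\ep\to0$, we have $|z'-z(\theta)|^2/\ep\to0$, and $\theta$ accumulates only at minimizers $\theta_*$ as above. Fix $\ep$ so small that
\[
\theta<\del,\qquad|z'-z(\theta)|\le\del,\qquad\frac{|z'-z(\theta)|^2}{\ep}\le\del,\qquad|F(x_j,z')|\le7\del^2.
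\]
Minimality in $z'$ shows that $\zeta=(1+\theta k)(z(\theta)-z')/\ep$ has the form $(b,-a)$, where $(b,a)$ is a tangent of $F$ at $(x_j,z')$. Let $\ell,\beta,\al,N$ be the associated quantities, so that $\ell=\zeta\cdot z'-F(x_j,z')$.

The derivative in $\theta$ is nonnegative at the minimum. Using $(1+\theta k)(kz+P)=kz(\theta)+P$, we can write this as
\[
\zeta\cdot(kz(\theta)+P)-kF(x_j,z')\ge-2\del(1+\theta k)^2.
\]
Since $0\le\zeta\cdot(z(\theta)-z')\le2\del$, it follows that $\zeta\cdot P+k\ell\ge-C\del$, that is,
\begin{equation}\label{almost}
\beta\cdot D\phi-\tr\left(J_p^TaJ_p\,D^2\phi\right)\ge-C\del.
\end{equation}

\smallskip
\emph{Step 3. Passage to the limit.}
Write $z'=(p',X')$. Then $p'=(1+\theta k)p+e$ with $|e|\le C\del$. Therefore $J_p=J_{p'}E$, where
\[
E=\begin{pmatrix}I_n&-e/(1+\theta k)\\0&1/(1+\theta k)\end{pmatrix},\qquad|E-I_{n+1}|\le C\del.
\]
So $J_p^TaJ_p=E^T\al E$ differs from $\al$ by at most $C\del\tr\al$, and \eqref{almost} gives
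\begin{equation}\label{key}
\beta\cdot D\phi(x_j,u(x_j))-\tr\left(\al D^2\phi(x_j,u(x_j))\right)\ge-C\del_jN.
\end{equation}
Divide by $N$ and let $j\to\infty$ along a subsequence. Then $x_j\to x\in K$, $u(x_j)\to r\in[u_*(x),u(x)]$ and $F(x_j,z')\to0$. We obtain a point of $Z$ at which $\cL\phi\ge0$.
\end{proof}

We next specialize to the degenerate viscous problem
\[
{\rm (VE)}\qquad H(x,Dw)=\tr\left(A(x)D^2w\right)\qquad\text{in }\T^n.
\]

\begin{cor}\label{cor:viscous}
Assume that $H$ and $D_pH$ are continuous, and that $A=\Sigma\Sigma^T$ with $\Sigma$ Lipschitz. Let $u$ be a Lipschitz subsolution and $v$ a supersolution of {\rm (VE)}. Then there is a probability measure $\nu$ on the compact set $\{(x,u(x),p):x\in K,\ p\in\ol D^+u(x)\}$ such that $\int\cL\phi\,d\nu=0$ for all $\phi\in C^2(\T^n\times\R)$, with
\[
\beta=(D_pH,\ p\cdot D_pH-H),\qquad\al=J_p^TAJ_p.
\]
In particular, for all $\psi\in C^2(\T^n)$,
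\[
\int\left(D_pH\cdot D\psi-\tr(AD^2\psi)\right)d\nu=0,\qquad\int\left(p\cdot D_pH-H\right)d\nu=0.
\]
\end{cor}

\begin{proof}
The preceding proof uses (CP) only through \eqref{strict} for $u_\del$, which is now Lipschitz. For Lipschitz subsolutions, \eqref{strict} follows from the usual doubling argument of \cite[Section 3]{CIL}. Indeed, the momenta $(x_\ep-y_\ep)/\ep$ stay bounded, so the continuity of $H$ suffices, and the second order terms contribute at most $C|x_\ep-y_\ep|^2/\ep\to0$.

The only tangent of $F=H-\tr(AX)$ is $(D_pH,A)$, and $\ell=p\cdot D_pH-H$. In Step 3, $p\in D^+u(x_j)$ is bounded and $p'-p\to0$. Hence $N$ is bounded, and we can pass to the limit in \eqref{key} without dividing by it. This gives a point of the stated compact set at which $\cL\phi\ge0$. Lemma \ref{lem:HB} completes the proof.
\end{proof}

Suppose that $A\ge0$ is $C^2$, and that $H\in C^1$ is superlinear with $|D_xH|\le C(1+|H|)$. Then $A$ has a Lipschitz square root, and continuous solutions of (VE) are Lipschitz, whether or not $H$ is convex \cite[Theorem 2.1]{CZ}. So Corollary \ref{cor:viscous} applies under the hypotheses of \cite[Theorem 4.1]{MT} or \cite[Theorem B]{CZ} with convexity deleted. When $H$ is convex, the image of $\nu$ under $(x,r,p)\mapsto(x,D_pH)$ is holonomic with zero action, so it is one of the measures used in \cite{MT}.

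Finally, let $F$ be convex in $(p,X)$, and set
\[
L(x,b,a)=\sup_{(p,X)}\left(b\cdot p-\tr(aX)-F(x,p,X)\right)\in(-\infty,+\infty].
\]
A probability measure on $\T^n\times\R^n\times\bS^n_+$ is called \emph{holonomic} if it has finite first moments and annihilates $b\cdot D\psi-\tr(aD^2\psi)$ for all $\psi\in C^2(\T^n)$.

\begin{cor}\label{cor:convex}
Assume {\rm (F1)} and {\rm (CP)}, and that $F$ is convex in $(p,X)$. Let $u$ be a subsolution and $v$ a supersolution of {\rm (FE)}. Then the minimum of $\int L$ over holonomic measures is $0$, and some minimizer is supported in $\{x\in K(u,v)\}$.
\end{cor}

\begin{proof}
The function $L$ is lower semicontinuous. For every $R\ge0$, there is $C_R$ such that $L\ge R(|b|+|a|)-C_R$. For a tangent, we have $\ell=L(x,b,a)$.

At a point of $\Gamma$, write $\beta=(b,\ell)$ and let $a$ be the upper left $n\times n$ block of $\al$. If $\tau>0$, then $L(x,b/\tau,a/\tau)\le\ell/\tau$. If $\tau=0$, then $R(|b|+|a|)\le\ell$ for all $R$. In this case $b=0$, $a=0$ and $\ell\ge0$, and only the last diagonal entry of $\al$ can be nonzero.

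Let $\mu$ be given by Theorem \ref{thm:general}. Suppose that $\tau=0$ holds $\mu$-almost everywhere. Then the test function $\phi=r$ gives $\ell=0$, and $\phi=r^2$ gives $\al=0$, almost everywhere. This contradicts $\tau+|\beta|+\tr\al=1$. So $T=\int\tau\,d\mu>0$. Let $\mu'$ be the image of $\tau\mu/T$ under the map to $(x,b/\tau,a/\tau)$. It is holonomic, it is supported in $\{x\in K\}$, and
\[
T\int L\,d\mu'\le\int_{\{\tau>0\}}\ell\,d\mu\le\int\ell\,d\mu=0.
\]
On the other hand, $L\ge b\cdot D\psi-\tr(aD^2\psi)-F[\psi]$ for every $\psi\in C^2(\T^n)$. By Lemma \ref{lem:smooth} below, $\int L\ge0$ for every holonomic measure.
\end{proof}

The last lemma uses Krylov's method of shaking the coefficients \cite{Kr}.

\begin{lem}\label{lem:smooth}
Under the assumptions of Corollary {\rm\ref{cor:convex}}, for every $\eta>0$ there is $\psi\in C^\infty(\T^n)$ with $F[\psi]\le\eta$.
\end{lem}

\begin{proof}
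Put $\lam=\eta/(2\|u\|_\infty+1)$ and $F_\ep(x,p,X)=\max_{|e|\le\ep}F(x+e,p,X)$. The constants $\pm\lam^{-1}\max|F(\cdot,0,0)|$ are barriers for $\lam w+F_\ep[w]=0$. Perron's method \cite[Section 4]{CIL} gives a subsolution $w_\ep$ between them such that $(w_\ep)_*$ is a supersolution.

The lower half-relaxed limit of $w_\ep$ as $\ep\to0$ is a supersolution of $\lam w+F[w]=0$, and $u-\|u\|_\infty$ is a subsolution of this equation. By (CP), the limit is at least $-2\|u\|_\infty$. By compactness, $w_\ep\ge-2\|u\|_\infty-1$ for some small $\ep$, and then $F_\ep[w_\ep]\le\eta$.

A sup-convolution $w$ of $w_\ep$ with a small parameter is semiconvex and satisfies $F_{\ep/2}[w]\le\eta$. Hence, for almost every $y$,
\[
F(x,Dw(y),D^2w(y))\le\eta\qquad\text{whenever }|x-y|\le\ep/2,
\]
where $D^2w$ is the pointwise Hessian. Let $\psi=\rho*w$, with a mollifier $\rho$ supported in $B(0,\ep/2)$. The singular part of the distributional Hessian of $w$ is nonnegative, so $D^2\psi\ge\rho*D^2w$. Now (F1) and Jensen's inequality give $F[\psi]\le\eta$.
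\end{proof}

\begin{rem}
Let $F$ be an Isaacs operator satisfying (F1) and (CP), that is, an inf-sup of functions $b\cdot p-\tr(aX)-\ell$, and assume that its coefficients are bounded. Then $\theta F(x,p/\theta,X/\theta)$ is Lipschitz in $(p,X,\theta)$ for $\theta>0$, uniformly in $x$. It follows that $|b|+|a|+|\ell|\le C\tau$ on $\Gamma$. The test function $\phi=r^2$ again shows that $\int\tau\,d\mu>0$. Normalizing as in the proof of Corollary \ref{cor:convex}, we obtain a holonomic probability measure over $K$ with bounded coefficients and zero action.
\end{rem}

\end{document}
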